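# Brownian hard balls relax at the diffusive rate up to positive density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ Brownian hard balls in a harmonic trap in $\mathbb R^2$ or $\mathbb R^3$ have a spectral gap bounded below independently of $n$, provided their density is below a fixed positive constant. Both the rate and the density range are optimal up to constants. The same holds in every dimension for balls under gravity in an open box. We also prove exponential ergodicity for any number of balls, in any dimension $d\ge2$ and at any temperature, as conjectured by Cattiaux, Fradon, Kulik and Roelly.

## 1. Introduction

Cattiaux, Fradon, Kulik and Roelly [1] study $n$ mutually attracting Brownian balls of diameter $r_0$ in $\mathbb R^d$, $d\ge2$:
$$dX_i=dW_i-a\sum_j(X_i-X_j)\,dt+\sum_j(X_i-X_j)\,dL_{ij}.$$
Here $a>0$ and $L_{ij}$ is the collision local time. They ask how fast the relative positions $Y_i=X_i-\frac1n\sum_jX_j$ reach equilibrium.

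After rescaling, this is the same question for balls in a harmonic trap. Let $\gamma$ be the standard Gaussian density on $\mathbb R^d$, and set
$$D=\{x\in(\mathbb R^d)^n:|x_i-x_j|>r\text{ for }i\ne j\},\qquad \pi=\gamma^{\otimes n}(\,\cdot\mid D),$$
$$\mathcal E(f)=\int|\nabla f|^2d\pi,\qquad \lambda(n,r)=\inf_f\frac{\mathcal E(f)}{\operatorname{Var}_\pi f}.$$
The infimum is over smooth compactly supported $f$ on $(\mathbb R^d)^n$, not necessarily symmetric. Thus $\lambda$ is the spectral gap of the semigroup $P_t$ generated by $\Delta-x\cdot\nabla$ with normal reflection on $\partial D$. Without the hard core, $\lambda=1$. The trap has size of order one, so $nr^d$ measures the density.

### Previous results

Exponential ergodicity is proved in [1] for $n=2,3$, with an explicit rate only for $n=2$. It is conjectured there for all $n$. The related problem of one particle and one fixed obstacle is treated in [2].

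For balls in a box, Diaconis, Lebeau and Michel [3] relate the gap of the local Metropolis algorithm to the Neumann gap of the configuration space. They assume that $nr$ is small, so the density vanishes as $n\to\infty$.

At positive density, rapid mixing is known for dynamics in which balls jump over each other [4, 5], or are created and destroyed [6, 7]. These results do not control continuous motion. Uniform gaps for some singular diffusions follow by tensorizing one-particle Poincaré inequalities; see [8] for Coulomb gases. For hard balls the one-particle inequalities are false, because a few balls can cage another. There are even arbitrarily dilute configurations in which no single disc can move [9, 10]. To my knowledge, no bound uniform in $n$ was known for Brownian hard balls at positive density in any dimension $d\ge2$.

### New results

Throughout, $c$ and $C$ are positive constants depending only on $d$, and $c_0=c_0(d)>0$ is a sufficiently small constant.

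**Theorem 1.** Let $d\ge2$, $n\ge2$ and $r>0$.

(a) We always have $0<\lambda(n,r)\le\min\{1,\,C(nr^d)^{-2/d}\}$.

(b) If $d\in\{2,3\}$ and $nr^d\le c_0$, then $\lambda(n,r)\ge c$. The same holds in every dimension if $nr^2\le c_0$.

(c) In every dimension, if $nr^d\le c_0$, then for all bounded $f$,
$$\operatorname{Var}_\pi(P_tf)\le e^{-ct}\operatorname{Var}_\pi f+Ce^{-c/r^2}\|f\|_\infty^2 .$$

Part (b) is the main result. With the diameter as unit of length, it says that a cloud of radius $L$ containing up to $c_0L^d$ balls relaxes in time of order $L^2$. By (a), a uniform gap is impossible when $nr^d\to\infty$.

**Corollary 2.** The process $Y$ has spectral gap $\beta=an\,\lambda(n,r_0\sqrt{2an})$. For all $n\ge2$, $d\ge2$ and $a,r_0>0$, it is exponentially ergodic in total variation with rate $\beta$. If $d\in\{2,3\}$ and $n(2anr_0^2)^{d/2}\le c_0$, then $c\,an\le\beta\le an$.

**Theorem 3.** Let $d\ge2$, and replace $\gamma$ by the density $e^{-y_d}$ on the open-topped box $[0,1]^{d-1}\times[0,\infty)$. If $nr^d\le c_0$, then $c\le\lambda(n,r)\le C$.

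The constant $c_0$ is not optimized. I do not know whether the error term in Theorem 1(c) can be removed when $d\ge4$.

### Method

We reveal the balls in order of height and write the variance as a sum of squared martingale jumps. This follows the spirit of the martingale method of Lu and Yau [11] and of the exterior condition of Martinelli and Toninelli [12]. Three further ideas are needed.

- A ball can be carried through any configuration by briefly lifting the balls above it. Revealed balls never obstruct this, and the cost is averaged over the unrevealed gas (§2.3).
- The unrevealed gas may be too dense, but only for a small fraction of the choices of vertical direction (§2.5).
- In dimension three, a jammed structure extending far from the origin always has a ball that can be pulled out at bounded cost (§3.2).

**Conventions.** We write $\|\cdot\|$ for the $L^2(\pi)$ norm and $|x|_\infty=\max_i|x_i|$. We use the same symbol for a measure and its density. The boundary of $D$ is locally Lipschitz [1, Lemma A.1], so smooth compactly supported functions are dense in $H^1(\pi)$. We often use the packing bound
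$$\sum_l e^{-|x_l-y|/r}\le C\qquad(x\in D,\ y\in\mathbb R^d).\tag{1}$$

## 2. The main inequality

**Proposition 4.** Let $nr^d\le c_0$, and let $f\in C^1((\mathbb R^d)^n)$ vanish outside $\{|x|_\infty\le1/r\}$. Then
$$\operatorname{Var}_\pi f\le C\,\mathcal E(f)+Cnr^d\|f\|^2 .$$

This section proves the proposition. Note that $r$ is small, since $r^d\le c_0$.

### 2.1 Revealing the balls

Fix orthogonal unit vectors $\mathbf e$ (vertical) and $\mathbf e_1$. Write $z(y)=y\cdot\mathbf e$ for the height of $y$, and $y'$ for its horizontal component.

Let $\varphi$ and $Q$ be the standard normal density and tail function. The function $\alpha=\varphi/Q$ is increasing and satisfies $t\le\alpha(t)\le1+t_+$. On $\{z\ge t\}$ put
$$\mu_t(y)=\gamma(y)/Q(t),\qquad q_t(y)=Q(z(y))/Q(t).$$
Under $\mu_t$, the variable $q_t$ is uniform on $(0,1)$. Also $q_t\le e^{-(z_+-t_+)^2/2}$. Hence
$$\int q_t^{-1/2}d\mu_t=2,\qquad \mu_t\le\mu_tq_t^{-1/2}\le\alpha(z)q_t^{1/2}\le C(1+t_+).\tag{2}$$

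Let $x\sim\pi$. Let $\mathcal F_t$ record the labels and positions of the balls of height at most $t$. Let $I=I_t$ be the set of unrevealed labels, and $k=k_t=|I|$. Put
$$\Omega=\{y:z(y)\ge t,\ |y-x_l|>r\text{ for all }l\notin I\},\qquad\nu=\gamma(\,\cdot\mid\Omega).$$
Given $\mathcal F_t$, the law $\mathbb P_t$ of the unrevealed balls is $\nu^{\otimes I}$ conditioned on no overlap. We suppress the revealed coordinates in $f$.

For $j\in I$, let $\mathbb P^j$ be $\nu^{\otimes(I\setminus j)}$ conditioned on no overlap, and denote a sample by $\omega$. Let $\chi_y(\omega)$ indicate that all centres of $\omega$ are farther than $r$ from $y$. With $b(\omega)=\int\chi_y(\omega)\nu(dy)$ we have
$$\mathbb P_t(x_j\in dy,\ d\omega)=\chi_y(\omega)\,\nu(dy)\,\mathbb P^j(d\omega)\big/\mathbb E^jb .\tag{3}$$

Set $\eta=(1+t_+)r^d$. Call the level $t$ **dilute** if $t\le1/r$ and $k\eta\le\delta$. Here $\delta=\delta(d)$ is a small constant, fixed in the next two lemmas. We then take $c_0\le\delta/2$.

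The set $\Omega$ contains $\{z>t+r\}$, and $Q(t+r)\ge e^{-3}Q(t)$ for $t\le1/r$. So at a dilute level,
$$\mu_t\le\nu\le e^3\mu_t\ \text{ on }\Omega,\qquad\nu(B(y,30r))\le C\eta\ \text{ for all }y.\tag{4}$$
For small $\delta$ it follows that $b\ge\frac12$ and $\mathbb E^j\chi_y\ge\frac12$. Under both $\mathbb P_t$ and $\mathbb P^j$, the law of one ball given the others is at most $2\nu$. The joint law of any $m$ balls is therefore at most $(2\nu)^{\otimes m}$.

The martingale $M_t=\mathbb E_tf$ is bounded. It is locally Lipschitz between the $n$ levels at which balls are revealed. Its quadratic variation is therefore the sum of its squared jumps, and
$$\operatorname{Var}_\pi f=\mathbb E\sum_t(\Delta M_t)^2 .$$
If ball $i$ is revealed at $u$, the jump is
$$g_t(i,u)=\mathbb E_t[f\mid x_i=u]-\mathbb E_tf,$$
computed in the state just before the jump. Jumps above level $1/r$ vanish, by the support condition on $f$.

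Call $t$ **heavy** if $k_{t-}(1+t_+)r^d>\delta$. Split the sum as
$$\operatorname{Var}_\pi f=V_{\rm dil}+V_{\rm heavy},$$
where $V_{\rm heavy}$ collects the jumps at heavy levels. By Fubini's theorem, (3) and (4),
$$V_{\rm dil}\le C\int dt\ \mathbb E\Big[1_{\{t\text{ dilute}\}}\sum_{i\in I_t}\int_{\Omega\cap\{z=t\}}g_t(i,u)^2\mu_t(u)\,du'\Big].\tag{5}$$

### 2.2 From martingale jumps to relocations

Fix a dilute level. For $j\in I$ and $w,v\in\Omega$ define
$$\Theta_j(w,v)=\mathbb E^j\big[\chi_w\chi_v\,|f(w,\omega)-f(v,\omega)|\big],\qquad\Psi_j(w)=\int\Theta_j(w,v)\,\nu(dv).$$
Set $\Psi_j=0$ outside $\Omega$. The next lemma is a weighted version of the usual coupling argument for global moves, as in [4].

**Lemma 5.** For $i\in I$ and $u\in\Omega$,
$$|g_t(i,u)|\le C\Psi_i(u)+C\sum_{j\in I}\int\big(e^{-|w-u|/r}+\eta\big)\Psi_j(w)\,\nu(dw).$$

*Proof.* Let $W(y)=e^{-|y-u|/r}+A\eta$, where $A$ is a large constant. Write $x^{j,v}$ for $x$ with ball $j$ moved to $v$. For a function $G$ on non-overlapping configurations in $\Omega^I$, let $[G]$ be the least constant such that
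$$|G(x)-G(x^{j,v})|\le[G]\,\big(W(x_j)+W(v)\big).$$
Let $T$ be the Markov kernel that picks $j\in I$ uniformly and $v\sim\nu$, and moves ball $j$ to $v$ unless this creates an overlap. It is reversible for $\mathbb P_t$. We claim that
$$[TG]\le\Big(1-\frac1{2k}\Big)[G].\tag{6}$$

Suppose $[G]=1$. Let $x$ and $\tilde x$ differ only in ball $j$, and put $S=W(x_j)+W(\tilde x_j)\ge2A\eta$. Use the same proposal $(l,v)$ in both configurations.

If $l=j$, the results coincide unless the proposal is rejected, which has probability at most $Ck\eta$. If $l\ne j$, the resulting values of $G$ differ by at most $S$, unless exactly one move is accepted. In that case $v$ is within $r$ of $x_j$ or $\tilde x_j$, and the difference is at most $S+W(x_l)+W(v)$, with $W(v)\le eS$. Using (1),
$$k|TG(x)-TG(\tilde x)|\le(k-1)S+Ck\eta S+C\eta(1+Ak\eta)\le\big(k-1+C\delta+C/A\big)S .$$
Taking $A$ large and $\delta$ small proves (6).

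Now take $G=(\mathbb E^ib/\mathbb E^i\chi_u)\,\chi_u/b$, a function of the balls other than $i$. By (3), $\mathbb E_tG=1$ and
$$\big|\mathbb E_t[f\mid x_i=u]-\mathbb E_t[fG]\big|\le4\Psi_i(u).$$
Moving one ball changes $b$ by at most $C\eta$. It changes $\chi_u$ only if the old or new position is within $r$ of $u$. Hence $[G]\le C$.

Any two configurations are joined by $2k$ moves, through a third configuration that avoids both. So (6) gives $T^sG\to1$ uniformly. Therefore
$$\mathbb E_t[fG]-\mathbb E_tf=\sum_{s\ge0}\mathbb E_t\big[f\,(1-T)T^sG\big].$$
By reversibility, the $s$-th term equals
$$\frac1{2k}\sum_j\mathbb E_t\!\int\chi_v\,\big(f(x)-f(x^{j,v})\big)\big(T^sG(x)-T^sG(x^{j,v})\big)\,\nu(dv).$$
By (3), (6) and the symmetry of $\Theta_j$, its absolute value is at most
$$\frac Ck\Big(1-\frac1{2k}\Big)^s\sum_j\int W\Psi_j\,d\nu .$$
Summing over $s$ finishes the proof. ∎

### 2.3 Carrying a ball through the gas

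We now bound relocations by gradients. For $y\in\Omega$, with the convention $x_j=y$, define
$$H_j(y)^2=\mathbb E^j\Big[\chi_y\sum_{l\in I}e^{-|x_l-y|/r}|\nabla_lf(y,\omega)|^2\Big].$$
Set $H_j=0$ outside $\Omega$.

We need a fixed local average. Let $\sigma_0$ be the sum of the unit masses at $0$, $3r\mathbf e$ and $3r(\mathbf e+\mathbf e_1)$, and of the uniform probability measures on the two segments joining these points in order. Let $\sigma$ be the sum of the following three measures:

- $\sigma_0$;
- the law of $3r\mathbf e+\theta\xi$, where $\theta$ and $\xi$ are independent and uniform in $[0,1]$ and $B(0,r/4)$;
- the uniform probability measure on $B(0,10r)$.

For a function $H$, write
$$H^*(y)=\int H(y+\zeta)\,\sigma_0(d\zeta),\qquad\bar H(y)=\int H(y+\zeta)\,\sigma(d\zeta).$$
Let $\Gamma(w,v)$ be the path from $w$ to $v$ consisting of a horizontal segment $\Gamma_1$ followed by a vertical segment $\Gamma_2$.

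**Lemma 6.** At a dilute level, for $j\in I$ and $w,v\in\Omega$,
$$\Theta_j(w,v)\le C\Big(r\bar H_j(w)+r\bar H_j(v)+\int_{\Gamma(w,v)}\bar H_j\Big).$$

*Proof.* Write $H=H_j$. We may assume that the heights in $\omega$ are distinct.

**Step 1: inserting ball $j$.** Join two centres of $\omega$ when their distance is at most $10r$. Call the connected components *clusters*. We use the following fact.

> (R) Raise the balls of $\omega$ by amounts in $[0,6r]$ that are, within each cluster, a nondecreasing function of the original height. Then they overlap neither each other nor the revealed balls.

Indeed, distances within a cluster and distances to revealed balls do not decrease. Distances between clusters remain larger than $4r$.

Let $p$ be any point with $z(p)\ge t$. Let $\mathcal C(p)$ be the union of the clusters having a centre within $10r$ of $p$. Let $\mathcal U(p)$ be the set of balls of $\mathcal C(p)$ that are higher than $p$. Define the configuration $J_p\omega$ by raising $\mathcal U(p)$ by $6r$ and placing ball $j$ at $p+3r\mathbf e$.

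**Step 2: two paths in $D$.** Suppose first that $p\in\Omega$ and $\chi_p(\omega)=1$. We go from $(p,\omega)$ to $J_p\omega$ by raising the balls of $\mathcal U(p)$ one at a time, highest first, and then raising $j$. Fact (R) applies. The raised balls move away from $p$ and end above height $z(p)+6r$. Every other ball has height at most $z(p)$ or is farther than $10r$ from $p$. So $j$ meets none of them.

Next let $|p-\tilde p|\le r$ and $t\le z(p)\le z(\tilde p)$. We go from $J_p\omega$ to $J_{\tilde p}\omega$ as follows.

1. Move $j$ straight to $\tilde p+3r\mathbf e$.
2. Lower the balls of $\mathcal U(p)\setminus\mathcal U(\tilde p)$ one at a time, lowest first.
3. Raise the balls of $\mathcal U(\tilde p)\setminus\mathcal U(p)$ one at a time, highest first.

If the vertical line through a ball about to move passes within $r$ of $j$, then $j$ first steps aside by $3r\mathbf e_1$ and returns afterwards. Thus a moving ball never meets $j$. In each cluster the raised balls are always the highest ones, so (R) applies.

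It remains to check that $j$ avoids the stationary balls. Ball $j$ stays within $6r$ of both $p$ and $\tilde p$, at a height between $z(\tilde p)+2r$ and $z(p)+4r$. Raised balls are above $z(p)+6r$, and revealed balls have height at most $t$. An unraised ball within $r$ of $j$ would belong to $\mathcal C(p)\cap\mathcal C(\tilde p)$ but not to $\mathcal U(p)\cap\mathcal U(\tilde p)$. Its height would then be at most $z(\tilde p)$, a contradiction. So both paths lie in $D$.

**Step 3: the average cost of these paths.** Let $N=N(y,\omega)$ be the number of centres of $\omega$ linked to $y$ by a chain of centres with steps of length at most $30r$. There are at most $4^m$ rooted plane trees with $m$ edges. By (4) and a union bound,
$$\mathbb P^j(N\ge m)\le4^mk^m(C\eta)^m\le(C\delta)^m.\tag{7}$$

Fix $y$ and $s\in[0,6r]$. Consider a moment on one of the paths at which ball $j$ is at $y$, a set $A$ of balls is fully raised, and ball $l$ is moving. If $l\ne j$, suppose that its current displacement is $s$. Each pair $(A,l)$ occurs a bounded number of times.

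For given $(A,l)$, the current configuration $\tilde\omega$ is a fixed translate of $\omega$. If $\nabla f(y,\tilde\omega)\neq0$, then all centres $\tilde x_m$ have norm at most $1/r$. For each displaced ball this gives
$$\gamma(x_m)\le e^{6r|\tilde x_m|}\gamma(\tilde x_m)\le e^6\gamma(\tilde x_m).$$
Moreover, all displaced balls are among the $N(y,\tilde\omega)$ balls linked to $y$.

Change variables from $\omega$ to $\tilde\omega$ and sum over $(A,l)$. The expected sum of $|\nabla_lf|$ over the moments considered is at most
$$C\,\mathbb E^j\Big[\chi_y\,(2e^6)^N\sum_{l=j\text{ or }l\text{ linked to }y}|\nabla_lf(y,\omega)|\Big].$$
A linked centre satisfies $|x_l-y|\le30rN$. By Cauchy–Schwarz, the last display is at most $C(\mathbb E^jC^N)^{1/2}H(y)$. By (7), this is at most $CH(y)$ once $\delta$ is small.

Each individual move has length at most $6r$. Integrating along the moves gives
$$\mathbb E^j\big[\chi_p|f(p,\omega)-f(J_p\omega)|\big]\le CrH^*(p)\qquad(p\in\Omega),\tag{8}$$
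$$\mathbb E^j|f(J_p\omega)-f(J_{\tilde p}\omega)|\le Cr\Big(H^*(p)+H^*(\tilde p)+\int_0^1H\big(p+3r\mathbf e+\theta(\tilde p-p)\big)d\theta\Big).\tag{9}$$
The bound (9) is symmetric in $p$ and $\tilde p$.

**Step 4: chaining.** Choose points $y_1=w,\dots,y_m=v$ along $\Gamma(w,v)$ with spacing $r/2$, the last spacing possibly shorter. Let $p_i$ be independent and uniform in $B(y_i,r/4)\cap\{z\ge t\}$. Apply (8) at $w$ and $v$, apply (9) along the chain $w,p_1,\dots,p_m,v$, and average over the $p_i$.

By the definition of $\sigma$, the two uses of (8) and the first and last links contribute at most $Cr(\bar H(w)+\bar H(v))$. For an interior link, every point $(1-\theta)p_i+\theta p_{i+1}$ has density at most $Cr^{-d}$. The link therefore contributes at most $Cr^{1-d}\int_{B(y_i,6r)}H$. This is at most $Cr\bar H(p)$ for every $p$ within $r$ of $y_i$. Summing over the links proves the lemma. ∎

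### 2.4 Summing the dilute jumps

What remains is an inequality for one free particle. For $g\ge0$ on $\mathbb R^d$, put
$$\mathcal L_{w,v}\,g=g(w)+g(v)+\sum_{m=1,2}|\Gamma_m|\int_{\Gamma_m}g,\qquad K(w,v)=\frac{\big(Q(z(w))\,Q(z(v))\big)^{1/2}}{Q(z(w)\wedge z(v))^2}.$$

**Lemma 7.** We have $\displaystyle\iint K(w,v)\,\mathcal L_{w,v}\,g\ \gamma(dw)\gamma(dv)\le C\int g\,d\gamma$.

*Proof.* Direct integration gives $\int K(w,v)\gamma(dv)\le\frac23+2$. This handles the terms $g(w)$ and $g(v)$.

Since $K$ depends only on heights, the same bound reduces the horizontal term to an estimate in $\mathbb R^{d-1}$. Let $y'=(1-\theta)w'+\theta v'$. Its density relative to the standard Gaussian is at most $Ce^{-\theta(1-\theta)|y'|^2}$, and $\mathbb E[|w'-v'|^2\mid y']\le C(1+|y'|^2)$. The horizontal term is therefore controlled by
$$\sup_{y'}\int_0^1(1+|y'|^2)e^{-\theta(1-\theta)|y'|^2}d\theta\le C .$$

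For the vertical term it suffices to show that, for all $s$,
$$\iint_{s_1<s<s_2}(s_2-s_1)\,\frac{Q(s_2)^{1/2}}{Q(s_1)^{3/2}}\,\varphi(s_1)\varphi(s_2)\,ds_1ds_2\le C\varphi(s).\tag{10}$$
If $s\le0$, the fraction is at most $2^{3/2}$, and the integral without it equals $\varphi(s)$.

If $s\ge0$, put $F_1=2(Q^{-1/2}-1)$ and $F_2=\frac23Q^{3/2}$. The left side of (10) equals
$$F_1(s)\int_s^\infty F_2+F_2(s)\int_{-\infty}^sF_1 .$$
Since $\alpha\ge\alpha(0)>0$ on $[0,\infty)$, this is at most $CQ(s)\le C\varphi(s)$. ∎

Define a deterministic function $h$ by
$$h(y)\gamma(y)=\sum_{j=1}^n\int\Big(\pi(x)\sum_{l=1}^ne^{-|x_l-y|/r}|\nabla_lf(x)|^2\Big)\Big|_{x_j=y}\ \prod_{m\ne j}dx_m .$$
By (1), $\int h\,d\gamma\le C\mathcal E(f)$. Since $h$ vanishes for $|y|>1/r$, a shift by at most $10r$ costs a factor at most $e^{10}$. Thus
$$\int\bar h\,d\gamma\le C\mathcal E(f).\tag{11}$$

Use (3) and $\mathbb E^jb\le1$, and integrate over the revealed balls. For every $t$ and $y$ this gives
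$$\mathbb E\sum_{j\in I_t}H_j(y)^2\nu(y)\le h(y)\gamma(y).$$
As $\nu\ge\gamma/Q(t)$ on $\Omega$, we obtain $\mathbb E\sum_jH_j(y)^2\le Q(t)h(y)$.

By (2) and Cauchy–Schwarz, $\Psi_j(w)^2\le C\int q_t(v)^{1/2}\Theta_j(w,v)^2\nu(dv)$. Lemma 6 gives $\Theta_j(w,v)^2\le C\mathcal L_{w,v}\,\overline{H_j^2}$. Hence
$$\mathbb E\Big[1_{\{t\text{ dilute}\}}\sum_{j\in I_t}\Psi_j(w)^2\Big]\le CQ(t)\int q_t(v)^{1/2}\,\mathcal L_{w,v}\bar h\ \mu_t(dv).\tag{12}$$

In the same way, Lemma 5, (2) and $k\eta\le\delta$ give
$$g_t(i,u)^2\le C\Psi_i(u)^2+C\sum_j\int\big(e^{-|w-u|/r}+\eta\big)q_t(w)^{1/2}\Psi_j(w)^2\mu_t(dw).$$
We insert this into (5). Since $k\alpha(t)r^d\le k\eta\le\delta$,
$$\sum_{i\in I}\int_{\{z=t\}}\big(e^{-|w-u|/r}+\eta\big)\mu_t(u)\,du'\le C\big(r^{-1}e^{-(z(w)-t)/2r}+\alpha(t)\big).$$

Let $m_w$ be the measure on $(-\infty,z(w)]$ consisting of a unit mass at $z(w)$ plus the density $r^{-1}e^{-(z(w)-t)/2r}+\alpha(t)$. The unit mass accounts for the term $\Psi_i(u)^2$. Combining (5) with (12) and collecting the powers of $Q(t)$, we get
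$$V_{\rm dil}\le C\iint\big(Q(z(w))Q(z(v))\big)^{1/2}\Big(\int_{t\le z(w)\wedge z(v)}\frac{m_w(dt)}{Q(t)^2}\Big)\mathcal L_{w,v}\bar h\ \gamma(dw)\gamma(dv).$$
The function $Q$ is decreasing, and $\int_{-\infty}^s\alpha Q^{-2}\le\frac12Q(s)^{-2}$. So the inner integral is at most $4Q(z(w)\wedge z(v))^{-2}$. Lemma 7 and (11) now yield
$$V_{\rm dil}\le C\mathcal E(f).\tag{13}$$

### 2.5 The heavy jumps

When a stretch of heavy levels ends, many balls are likely to lie high up and near the axis $\mathbb R\mathbf e$. A given configuration can look like this for only a small set of directions $\mathbf e$.

Let $Z_t=\int_{(-\infty,t]}1_{\{s\text{ heavy}\}}\,dM_s$ and $Z=Z_\infty$. The integrand is predictable, so
$$V_{\rm heavy}=\mathbb EZ^2=\mathbb E[fZ].$$
Heavy levels satisfy $t\ge1$, because $nr^d\le\delta/2$. Call a level $\tau$ at which a ball is revealed an *exit* if
$$1\le\tau\le1/r,\qquad k_\tau(1+\tau)r^d\le\delta<(k_\tau+1)(1+\tau)r^d .$$
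The quantity $k_t(1+t_+)$ decreases only when a ball is revealed. So on $\{f\ne0\}$, either $Z=0$, or the last heavy level is an exit $\tau$ and $Z=Z_\tau$. An exit is dilute and satisfies $k_\tau\ge\delta/(2r)-1\ge1$.

By (4), we can fix $\rho=\rho(d)$ such that $2\nu(|y'|>\rho)\le\frac1{16}$ at every dilute level. Define
$$S_{\mathbf e}(x)=\sum_i|x_i|\,1_{\{|x_i'|\le\rho\}},\qquad B_{\mathbf e}=\{S_{\mathbf e}>\delta r^{-d}/8\}.$$
At an exit, the conditional probability that more than half of the $k$ unrevealed balls have $|x_i'|>\rho$ is at most $2^k16^{-k/2}=2^{-k}$. Outside that event,
$$S_{\mathbf e}\ge\tau k/2\ge(1+\tau)(k+1)/8>\delta r^{-d}/8 .$$

Apply this at each of the $n$ revealing levels, which are stopping times. We obtain
$$\mathbb E\big[Z^21_{\{f\ne0\}}1_{B_{\mathbf e}^c}\big]\le n\,2^{1-\delta/2r}\,V_{\rm heavy}.$$
Split $\mathbb E[fZ]$ over $B_{\mathbf e}$ and its complement, and use Cauchy–Schwarz. This gives
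$$V_{\rm heavy}\le2\,\mathbb E[f^21_{B_{\mathbf e}}]+4n\,2^{-\delta/2r}\|f\|^2 .\tag{14}$$

Now let $\mathbf e$ be uniform on the unit sphere. Since $d\ge2$, a fixed point $y$ lies within $\rho$ of the axis $\mathbb R\mathbf e$ with probability at most $C/|y|$. So for every $x$, the average of $S_{\mathbf e}(x)$ over $\mathbf e$ is at most $Cn$. By Markov's inequality, the average of $1_{B_{\mathbf e}}(x)$ is at most $Cnr^d$.

Add (13) and (14), average over $\mathbf e$, and use $2^{-\delta/2r}\le Cr^d$. This proves Proposition 4. ∎

## 3. Configurations reaching far from the origin

Far beyond radius $1/r$, lifting a ball by its own diameter is too expensive. We treat that region by separate arguments.

**Proposition 8.** Assume that $nr^2\le c_0$, or that $d=3$ and $nr^3\le c_0$. Let $R\ge1/(8r)$, and let $f$ be Lipschitz and vanish outside $\{R\le|x|_\infty\le4R\}$. Then $\|f\|^2\le C\mathcal E(f)$.

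### 3.1 Closing gaps

We use vector fields that close empty gaps without changing the distance between touching balls. They play the role of a Lyapunov function.

For a $1$-Lipschitz function $\psi:\mathbb R^d\to\mathbb R$, put
$$u_i^\psi(x)=\int_0^{\psi(x_i)}1\Big\{\min_l|s-\psi(x_l)|>r\Big\}\,ds .$$
The following properties are immediate.

- $u_i^\psi$ lies between $0$ and $\psi(x_i)$. It differs from $\psi(x_i)$ by at most $2r$ times the number of distinct values $\psi(x_l)$.
- $u_i^\psi$ is Lipschitz in $x$, and $3$-Lipschitz in $x_i$.
- $u_i^\psi=u_l^\psi$ whenever $|x_i-x_l|\le2r$.

Let $U$ be a locally finite sum of fields $(u_i^\psi\mathbf v)_{i\le n}$, each with a constant vector $\mathbf v\in\mathbb R^d$. For compactly supported Lipschitz $f$,
$$\int f^2\,x\cdot U\,d\pi=\int\big(f^2\operatorname{div}U+2f\,U\cdot\nabla f\big)d\pi .\tag{15}$$
To see that there is no boundary term, insert the cutoff $\prod_{i<l}\min\{1,(|x_i-x_l|-r)_+/\epsilon\}$ with $\epsilon<r$. Its derivative along $U$ vanishes by the third property. Then let $\epsilon\to0$.

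Take $U$ to be the sum, over the $d$ coordinate vectors $\mathbf v$, of the fields with $\psi(y)=y\cdot\mathbf v$. Then $\operatorname{div}U\le3nd$ and
$$x\cdot U\ge|U|^2\ge\big(|x|_\infty/\sqrt d-2nr\big)_+^2 .$$
Since $2|f||U||\nabla f|\le\frac12f^2|U|^2+2|\nabla f|^2$, identity (15) gives, for all $n$ and $r$,
$$\int f^2\big(|x|_\infty/\sqrt d-2nr\big)_+^2\,d\pi\le4\mathcal E(f)+6nd\,\|f\|^2 .\tag{16}$$

Suppose that $nr^2\le c_0$, or that $d=3$, $nr^3\le c_0$ and $R\ge r^{-2}$. In both cases $nr\le8c_0R$ and $n\le64c_0R^2$. So (16) proves Proposition 8 in these cases.

### 3.2 The remaining case in dimension three

Put $L=1/r$, which is large, and take the diameter as the unit of length. The balls now have diameter $1$, and $\pi$ has density proportional to $e^{-E}$ on $D$, where $E(x)=|x|^2/(2L^2)$. In these units,
$$n\le c_0L^3,\qquad L^2/8\le R\le L^3,$$
and we must prove $\|f\|^2\le CL^2\mathcal E(f)$.

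Set $\ell=\sqrt{LR}$. Then $L^{3/2}/3\le\ell\le L^2$ and $\ell/R\le3L^{-1/2}$. We will slide an empty ball of radius $\ell$ outwards until it touches a centre, and then pull that centre into it.

**Step 1: there is much empty space.** For each $\xi\in\ell\mathbb Z^3$ with $|\xi|\ge R/8$, let $u_i^\xi$ be the function of §3.1 for $\psi(y)=(4\ell-|y-\xi|)_+$. Put
$$U_i=\sum_\xi u_i^\xi\,\frac\xi{|\xi|},\qquad\Phi=\sum_{i,\xi}u_i^\xi .$$
Each centre lies within $4\ell$ of boundedly many $\xi$. Hence
$$L^{-2}x\cdot U\ge\frac{R}{16L^2}\Phi\ge\frac{\Phi}{128},\qquad|U|^2\le C\ell\,\Phi,\qquad\operatorname{div}U\le Cn .$$
In the present units, the left side of (15) carries a factor $L^{-2}$. It follows that
$$\int f^2\Phi\,d\pi\le C\ell\,\mathcal E(f)+Cn\|f\|^2.\tag{17}$$

Call $\xi$ *occupied* if some centre lies within $2\ell$ of it. For such $\xi$ we have $\sum_iu_i^\xi\ge2\ell-4n_\xi$, where $n_\xi$ is the number of centres within $4\ell$ of $\xi$. So there are at most $(\Phi+Cn)/\ell$ occupied points.

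If $|y|\ge R/4$ and $y$ is within $\ell$ of a centre, then the grid point nearest to $y$ is occupied. Consequently
$$\operatorname{vol}\{y:|y|\ge R/4,\ \min_i|y-x_i|\le\ell\}\le LR\,(\Phi+Cn).\tag{18}$$

**Step 2: pulling out a ball.** Let $\mathcal A$ be the set of $(y,\mathbf a)\in\mathbb R^3\times S^2$ such that $R/8\le y\cdot\mathbf a\le R$ and the line $y+\mathbb R\mathbf a$ passes within $L^2$ of the origin. Its measure is at most $CRL^4$.

Let $D_{y,\mathbf a}$ be the set of $x\in D$ satisfying three conditions:

- $|x|_\infty\le4R$;
- the closed ball $\bar B(y,\ell)$ contains no centre;
- the open ball $B(y+s\mathbf a,\ell)$ contains a centre for some $s>0$.

We claim that for every $(y,\mathbf a)\in\mathcal A$ and every $f\in H^1(\pi)$,
$$\int_{D_{y,\mathbf a}}f^2d\pi\le C\mathcal E(f)+Ce^{-\sqrt\ell/128}\|f\|^2.\tag{19}$$
It suffices to consider smooth $f$.

Slide the ball from $y$ in direction $\mathbf a$ until it first touches a centre $x_i$. This centre is unique for almost every $x$. Let $o$ be the centre of the sliding ball at that moment, and put $\mathbf b=(o-x_i)/\ell$. Then $\mathbf a\cdot\mathbf b\le0$.

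With $\epsilon=9/\ell^2$, perform three moves.

1. Move all other centres simultaneously, radially away from $x_i$, by a distance $s\in[0,\epsilon]$.
2. Move ball $i$ to $x_i+s\mathbf b$, for $s\in[0,4]$.
3. Move ball $i$ to $x_i+4\mathbf b-s\mathbf a$, for $s\in[0,\sqrt\ell]$.

*The path stays in $D$.* Move 1 decreases no distance, because $v\mapsto v/|v|$ is a monotone map.

For move 2, let $v=x_l-x_i$ be an original displacement, so that $|v|>1$. Only $|v|\le6$ matters. Since $|v-\ell\mathbf b|\ge\ell$, we have $\mathbf b\cdot v/|v|\le|v|/(2\ell)\le3/\ell$. After move 1, the distance from centre $l$ to the ray $x_i+\mathbb R_+\mathbf b$ therefore exceeds $(1+\epsilon)\sqrt{1-\epsilon}\ge1$.

During move 3, the squared distance from centre $i$ to $o$ is at most $(\ell-4)^2+\ell\le(\ell-2)^2$. All other centres are at distance at least $\ell-\epsilon$ from $o$.

*Energy.* Move 1 increases $E$ by at most $5Rn\epsilon/L^2=45n/L^3\le C$.

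We have $o\cdot\mathbf a\ge R/8$ and $\mathbf a\cdot\mathbf b\le0$, and the component of $o$ orthogonal to $\mathbf a$ has norm at most $L^2$. Hence $x_i\cdot\mathbf b\le o\cdot\mathbf b\le L^2$, and move 2 increases $E$ by at most $5$.

During move 3, $E$ decreases at rate at least $(R/8-\ell)/L^2\ge1/128$.

*Jacobian and multiplicity.* Fix a moment of the path, and consider the map from $x$ to the configuration at that moment. If $x_i^\perp$ is the displacement of $x_i$ from the line $y+\mathbb R\mathbf a$, then
$$\mathbf b=-x_i^\perp/\ell-\big(1-|x_i^\perp|^2/\ell^2\big)^{1/2}\mathbf a .$$
So $x_i\mapsto x_i+s\mathbf b$ is injective with Jacobian $(1-s/\ell)^2\ge\frac12$. For fixed $x_i$, move 1 is injective with Jacobian at least $1$. Thus for fixed $i$ the whole map is injective with Jacobian at least $\frac12$, and overall it is at most $n$-to-one.

Once $s>\epsilon$ in move 2, and throughout move 3, the map is injective. Indeed, suppose an image has two preimages, with data $(i,o)$ and $(\tilde\imath,\tilde o)$ and $i\ne\tilde\imath$. We may assume that $o$ lies on the segment $[y,\tilde o]$. The first preimage shows that centre $i$ of the image is at distance less than $\ell-\epsilon$ from $o$. The second shows that it is at distance at least $\ell-\epsilon$ from the whole segment. This is a contradiction.

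*The estimate.* Apply Cauchy–Schwarz along each move, integrate over $D_{y,\mathbf a}$, and change variables. The squared changes of $f$ contribute as follows.

- Move 1 has length at most $\sqrt n\,\epsilon$ and multiplicity at most $n$. It contributes at most $C(n\epsilon)^2\mathcal E(f)$.
- Move 2 contributes at most $C(1+n\epsilon)\mathcal E(f)$.
- Move 3 contributes at most $C\mathcal E(f)$, on using the weight $e^{s/256}$ in Cauchy–Schwarz.

The square of $f$ at the endpoint contributes at most $Ce^{-\sqrt\ell/128}\|f\|^2$. Since $n\epsilon\le72n/L^3\le C$, this proves (19).

**Step 3: many sliding balls are available.** Define the constant $\kappa>0$ so that a cylinder of length $R/4$ and radius $L^2/1000$ has volume $4\kappa RL^4$. Let $x$ satisfy $R\le|x|_\infty\le4R$ and $\Phi(x)\le\kappa L^3$. Let $x_*$ be a centre of largest norm, and consider the cylinder of points
$$y=\theta x_*+q,\qquad R/4\le\theta|x_*|\le R/2,\quad q\perp x_*,\quad|q|\le L^2/1000 .$$
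By (18), for small $c_0$, at least half of its volume consists of points $y$ for which $\bar B(y,\ell)$ contains no centre.

For such a $y$, let $\mathbf a$ point from $y$ to some $w\in B(x_*,\ell/2)$. These directions fill a solid angle of at least $c\ell^2/R^2=cL/R$, and for each of them $x\in D_{y,\mathbf a}$.

We check that $(y,\mathbf a)\in\mathcal A$. The line through $y$ and $w$ contains the point $y_0=(y-\theta w)/(1-\theta)$. Since $\theta\le\frac12$,
$$|y_0|\le2|q|+\ell/2\le\min\{L^2,R/20\}.$$
Moreover $y-y_0$ is a positive multiple of $\mathbf a$. So $R\ge y\cdot\mathbf a\ge|y|-2|y_0|\ge R/8$, as required.

Thus $x\in D_{y,\mathbf a}$ for a subset of $\mathcal A$ of measure at least $cRL^4\cdot L/R$. Integrate (19) over $\mathcal A$ and use $R/L\le L^2$. For $f$ as in Proposition 8 we get
$$\int_{\{\Phi\le\kappa L^3\}}f^2d\pi\le CL^2\big(\mathcal E(f)+e^{-\sqrt\ell/128}\|f\|^2\big)\le CL^2\mathcal E(f)+\tfrac14\|f\|^2 .$$
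By (17), for small $c_0$,
$$\int_{\{\Phi>\kappa L^3\}}f^2d\pi\le C\mathcal E(f)+\tfrac14\|f\|^2 .$$
Adding the two bounds completes the proof of Proposition 8. ∎

## 4. Proofs of the main results

We return to the original units.

**Proof of Theorem 1(b) and (c).** Let $\theta$ be a function of $|x|_\infty$ with values in $[0,1]$ and $|\nabla\theta|\le Cr$. Choose it equal to $1$ for $|x|_\infty\le1/(4r)$ and equal to $0$ for $|x|_\infty\ge1/(2r)$.

Let $f$ be bounded and Lipschitz with mean zero. By mollification, Proposition 4 applies to $\theta f$. Therefore
$$\|f\|^2\le2\operatorname{Var}_\pi(\theta f)+2\|(1-\theta)f\|^2\le C\mathcal E(f)+C(r^2+nr^d)\|f\|^2+2\|(1-\theta)f\|^2 .$$
For small $c_0$ the middle term can be absorbed:
$$\|f\|^2\le C\mathcal E(f)+4\|(1-\theta)f\|^2 .\tag{20}$$
By density, (20) holds for all mean-zero $f\in H^1(\pi)$.

Each centre has law at most $2\gamma$. Hence
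$$\pi\big(|x|_\infty>1/(4r)\big)\le2n\,\gamma\big(|y|>1/(4r)\big)\le Ce^{-c/r^2}.$$
Apply (20) to $P_tf-\int f\,d\pi$. This gives
$$\frac d{dt}\operatorname{Var}_\pi(P_tf)=-2\mathcal E(P_tf)\le-c\operatorname{Var}_\pi(P_tf)+Ce^{-c/r^2}\|f\|_\infty^2,$$
which proves (c).

For (b), let $R_m=2^m/(8r)$ for $m\ge0$. Choose Lipschitz functions $\theta_m$ supported in $\{R_m\le|x|_\infty\le4R_m\}$, with $\sum_m\theta_m^2=1$ on $\{|x|_\infty\ge1/(4r)\}$ and $\sum_m|\nabla\theta_m|^2\le Cr^2$. Apply Proposition 8 to each $\theta_m(1-\theta)f$ and sum over $m$:
$$\|(1-\theta)f\|^2\le C\mathcal E(f)+Cr^2\|f\|^2 .$$
Insert this into (20) and absorb the last term. This proves (b). ∎

**Proof of Theorem 1(a).** By (16), bounded subsets of $H^1(\pi)$ have uniformly small tails in $L^2(\pi)$. Since $\partial D$ is locally Lipschitz, Rellich's theorem then shows that $H^1(\pi)$ embeds compactly in $L^2(\pi)$. So the spectrum is discrete.

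The set $D$ is connected. Indeed, as $d\ge2$, any two configurations are joined by a path of configurations of distinct points. A large dilate of this path lies in $D$, and $D$ is stable under dilations by factors at least $1$. Hence the eigenvalue $0$ is simple, and $\lambda>0$.

For the upper bounds take $f=(x_1-x_2)\cdot\mathbf e$. Then $\mathcal E(f)=2$ and $\operatorname{Var}_\pi f=\mathbb E|x_1-x_2|^2/d$. Exchangeability and the packing constraint give $\mathbb E|x_1-x_2|^2\ge cr^2n^{2/d}$.

Next let $y=(x_i-\frac1n\sum_jx_j)_i$. Given its direction, $|y|$ is a chi variable with $(n-1)d$ degrees of freedom, conditioned to exceed a threshold. Hence
$$\mathbb E|x_1-x_2|^2=\frac{2\,\mathbb E|y|^2}{n-1}\ge2d .$$
Both upper bounds follow. ∎

**Proof of Corollary 2.** The measure $\pi$ is the product of a standard Gaussian on the diagonal subspace and a measure on $\{\sum_ix_i=0\}$. The first factor has gap $1$. The second has gap at most $1$, by the test function just used. So the second factor has gap exactly $\lambda(n,r)$.

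The process $\sqrt{2an}\,Y$ lives on $\{\sum_ix_i=0\}$. It has generator $an(\Delta-x\cdot\nabla)$, with normal reflection at distance $r=r_0\sqrt{2an}$. This gives the formula for $\beta$, and its bounds follow from Theorem 1.

Let $p_t$ be the transition density of $Y$ relative to its invariant law. It is symmetric and continuous [1, §1]. Thus $p_1(y,\cdot)$ has squared $L^2$ norm $p_2(y,y)<\infty$. For $t\ge1$, the total variation distance to equilibrium from the starting point $y$ is at most $p_2(y,y)^{1/2}e^{-\beta(t-1)}$. ∎

**Proof of Theorem 3.** Run §§2.1–2.4 with $\mathbf e$ the last coordinate vector and $\mathbf e_1$ the first. Now $t\ge0$, $\varphi(t)=Q(t)=e^{-t}$, $\alpha=1$ and $\eta=r^d$. The changes are as follows.

1. The bounds (2) and (4) hold at all levels, with $1+t_+$ replaced by $1$. So every level counts as dilute, and $V_{\rm heavy}=0$.
2. A shift by at most $10r$ within the box changes $\gamma$ by a factor at most $e^{10r}$. So no restriction on the size of the support of $f$ is needed.
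3. In Lemma 6, ball $j$ steps aside by $\pm3r\mathbf e_1$, with the sign chosen so that it stays in the box. We include both signs in $\sigma_0$. The points $p_i$ are uniform in the part of $B(y_i,r/4)$ that lies in the box above level $t$. This part is at least a fraction $2^{-d}$ of that ball.
4. In Lemma 7, the horizontal estimate holds because $|w'-v'|^2\le d$ and $(1-\theta)w'+\theta v'$ has density at most $2^{d-1}$. The left side of (10) becomes
$$\iint_{0\le s_1<s<s_2}(s_2-s_1)e^{s_1/2-3s_2/2}\,ds_1ds_2\le Ce^{-s}.$$

Hence $\operatorname{Var}_\pi f=V_{\rm dil}\le C\mathcal E(f)$.

For the upper bound, take $f$ to be a horizontal coordinate of ball $1$. Then $\mathcal E(f)=1$. Its density is at most $2$, so its variance is at least $c$. ∎
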